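# An exotic symplectic $\mathbb{CP}^2\#3\overline{\mathbb{CP}}{}^2$ defined by one equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Akhmedov–Park and Baldridge–Kirk that there is a minimal symplectic 4-manifold homeomorphic but not diffeomorphic to $\mathbb{CP}^2\#3\overline{\mathbb{CP}}{}^2$. The example is the preimage of the surface $z_1z_2z_3=1$ in $(\mathbb{CP}^1)^3$ under an explicit map from a symplectic 6-manifold. The proof uses no symplectic sums, no Luttinger surgery and no pseudoholomorphic curves.

## 1. Introduction

A symplectic 4-manifold $(X,\omega)$ is *minimal* if it contains no embedded symplectic sphere of square $-1$. Its canonical class is $K=-c_1(X,\omega)$.

**Theorem.** *There is a closed minimal symplectic 4-manifold $(X,\omega)$ that is homeomorphic but not diffeomorphic to $\mathbb{CP}^2\#3\overline{\mathbb{CP}}{}^2$. Moreover, $K=[\omega]$ in $H^2(X;\mathbb R)$.*

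### Previous proofs

The first sentence of the theorem is due to Akhmedov–Park [AP1] and Baldridge–Kirk [BK].

Akhmedov and Park join three torus bundles, one of them blown up twice, by two symplectic sums. Baldridge and Kirk use a genus two sum and six Luttinger surgeries. Their main task is to express the meridians and Lagrangian push-offs of the surgery tori as *based* loops. Both papers obtain minimality from Usher's theorem on symplectic sums [U].

The most economical earlier construction I know is that of Fintushel–Park–Stern [FPS]. It consists of six Luttinger surgeries on the symmetric square of a genus three curve, and it needs based formulas of the same kind. Other constructions use torus surgeries [ABP], pinwheels [FS], or genus three Lefschetz pencils [B]. There is also an exotic $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$ [AP2], but its blow-up is not minimal.

### What is new

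We define $X$ by an equation in a symplectic 6-manifold $N$. This simplifies each part of the argument.

* **The symplectic form** is the restriction of the form on $N$. Nondegeneracy is a single inequality, which replaces the symplectic sum and Luttinger surgery theorems.
* **The fundamental group** is read off from three open sets containing a common base point, each with the fundamental group of a torus bundle. No push-offs, framings or connecting paths have to be computed.
* **Minimality** follows from the adjunction formula and the identity $K=[\omega]$, which we check on six explicit tori. This replaces Usher's theorem.

I do not claim that $X$ is diffeomorphic to, or different from, any earlier example.

Several ideas are borrowed. The torus bundle $V$ below, whose monodromy is that of the trefoil, is the building block of [AP1]. The cyclic arrangement of three pieces is suggested by Symington's 3-fold sum [S] and by [FS]. The commutation trick in Step 3 is a version of the one that ends the proof in [BK]. The idea of using a hypersurface comes from the model in [FPS], since the symmetric square of a nonhyperelliptic genus three curve is a theta divisor in a 6-torus.

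### Results quoted

Beyond standard facts we use two theorems.

**(F)** (Freedman [F].) *Closed, oriented, simply connected smooth 4-manifolds with isomorphic intersection forms are homeomorphic.*

**(T)** (Taubes [T1, T2]; see also [LL].) *Let $(X,\omega)$ be a closed symplectic 4-manifold with $b_1=0$ and $b^+=1$. Let $\gamma$ be a Riemannian metric, and let $\omega_\gamma$ be a self-dual harmonic 2-form with $[\omega_\gamma]\cdot[\omega]>0$. If $K\cdot[\omega_\gamma]>0$, then the unperturbed Seiberg–Witten equations for $\gamma$ and the canonical spin$^c$ structure have an irreducible solution. Consequently [W], $\gamma$ does not have positive scalar curvature.*

Statement (T) is the $b^+=1$ form of Taubes's theorem that the canonical spin$^c$ structure has invariant $\pm1$. The inequality $K\cdot[\omega_\gamma]>0$ says that the zero perturbation lies in Taubes's chamber.

## 2. The construction

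### The standard manifold

Write $\mathbb P^1=\mathbb C\cup\{\infty\}$, and use coordinates $z_i=x_i/y_i$ on $(\mathbb P^1)^3$. Let
$$Z=\{x_1x_2x_3=y_1y_2y_3\}\subset(\mathbb P^1)^3,$$
the closure of $\{z_1z_2z_3=1\}$. Note that $(-1,-1,-1)\notin Z$.

The equation determines $z_3$ from $(z_1,z_2)$ except at $(0,\infty)$ and $(\infty,0)$. Near $(0,\infty)$, in the coordinates $s=z_1$ and $t=1/z_2$, it reads $sx_3=ty_3$. This is the equation of a blow-up. By symmetry we obtain two facts.

**(Z1)** Forgetting any one coordinate exhibits $Z$ as the blow-up of $\mathbb P^1\times\mathbb P^1$ at $(0,\infty)$ and $(\infty,0)$. In particular $Z\cong\mathbb{CP}^2\#3\overline{\mathbb{CP}}{}^2$.

**(Z2)** The six lines $L_{ij}=\{z_i=0,\ z_j=\infty\}\subset Z$, for $i\ne j$, have square $-1$ and span $H_2(Z)$. Indeed, they are the two exceptional curves and the proper transforms of the four rulings through the two points.

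### Two maps on the torus

Let $T=\mathbb R^2/\mathbb Z^2$, with its standard area form $\alpha$ of area 1. Let $a,b$ be the standard basis of $\pi_1(T)$, and let $D\subset T$ be the open disc of radius $1/4$ about $0$.

Choose a smooth map $h:T\to\mathbb P^1$ that sends $T\setminus D$ to $-1$ and restricts to an orientation-preserving diffeomorphism $D\to\mathbb P^1\setminus\{-1\}$. For example, on $D\subset\mathbb C$ take
$$h(\zeta)=-1+\zeta^{-1}e^{-1/(1-16|\zeta|^2)}.$$

Choose a smooth $f:\mathbb R\to\mathbb R$ with $f(t+1)=f(t)+1$ and $f=0$ on $[-1/4,1/4]$. Let $\varphi:T\to T$ be the shear $(s,t)\mapsto(s,t+f(s))$ followed by the shear $(s,t)\mapsto(s-f(t),t)$. Then $\varphi$ preserves $\alpha$ and is the identity on $D$. Hence $h\circ\varphi=h$. On $\pi_1(T)$ we have
$$\varphi_*(a)=b,\qquad \varphi_*(b)=a^{-1}b.$$

### A torus bundle

Let
$$V=(T\times\mathbb R^2)/\mathbb Z^2,\qquad (m,n)\cdot(p,q)=\big(\varphi^n(p),\,q+(m,n)\big).$$
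This is a $T$-bundle over $T$, with fibre coordinate $p$ and base coordinate $q$. The product symplectic form and the functions $h(p)$ and $h(q)$ descend to $V$.

The open set $\{q\in D\}\subset V$ is $T\times D$, where we lift $D$ to the disc about $0\in\mathbb R^2$. Since $\varphi$ is the identity on $D$, the open set $\{p\in D\}\subset V$ is $D\times T$. These two sets meet in $D\times D$. For any base point in $D\times D$,
$$\pi_1(V)=\pi_1(T\times D)\rtimes\pi_1(D\times T).\tag{1}$$
Here the generator $a$ of the second factor acts trivially, and the generator $b$ acts by $\varphi_*$.

### The 6-manifold

Take three copies $N_{12},N_{23},N_{31}$ of $V\times D$. Name their fibre, base and disc coordinates
$$(p_1,p_2,p_3),\qquad(p_2,p_3,p_1),\qquad(p_3,p_1,p_2),$$
respectively. The subscripts of a piece list the coordinates that may leave $D$. Indices are taken modulo 3.

In the same spirit, let $N_i\cong T\times D\times D$ be the set of triples $(p_1,p_2,p_3)$ with $p_i\in T$ and the other two coordinates in $D$. Put $N_0=D\times D\times D$. By the description of $V$, the piece $N_{i,i+1}$ contains $N_i$ and $N_{i+1}$ as open subsets, and they meet in $N_0$. Glue the three pieces along these common open subsets, by the identity, to form
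$$N=N_{12}\cup N_{23}\cup N_{31}.$$

Write $\alpha_i$ for $\alpha$ in the coordinate $p_i$. The formulas
$$\Omega=\alpha_1+\alpha_2+\alpha_3,\qquad H=\big(h(p_1),h(p_2),h(p_3)\big)$$
agree on overlaps. They define a symplectic form on $N$ and a smooth map
$$H:N\longrightarrow(\mathbb P^1)^3\setminus\{(-1,-1,-1)\}.$$

We have $N_{12}=H^{-1}\{z_3\neq-1\}$, and cyclically. So two points with the same image lie in a common piece, which shows that $N$ is Hausdorff. Since $V$ is compact, $H$ is proper over each open set $\{z_k\ne-1\}$, and hence proper.

**Definition.** $X=H^{-1}(Z)$ and $\omega=\Omega|_X$.

Thus $X$ is the compact subset of $N$ given by the homogeneous form of the equation
$$h(p_1)\,h(p_2)\,h(p_3)=1.$$

## 3. Proof of the theorem

### Step 1. $X$ is a symplectic submanifold of $N$

Let $x\in X$ and $z=H(x)$. Let $F=0$ be a local holomorphic equation for $Z$ near $z$, with $dF\neq0$. In taking derivatives, we use $1/z_k$ as the coordinate if $z_k=\infty$.

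We claim that there is an index $k$ with
$$z_k\neq-1\quad\text{and}\quad\partial_kF(z)\neq0.\tag{2}$$
If no coordinate of $z$ is $-1$, this follows from $dF\ne0$. Otherwise, choose any $k$ with $z_k\ne-1$. One of the other two coordinates is $-1$. By (Z1), forgetting $z_k$ is therefore a local isomorphism $Z\to\mathbb P^1\times\mathbb P^1$ at $z$, which means that $\partial_kF(z)\neq0$.

Near $x$, the set $X$ is the zero set of $F\circ H=u+iv$. The Poisson bracket of $u$ and $v$ is the sum of the Jacobian determinants of $u+iv$ in the three variables $p_k$. Since $F$ is holomorphic, this gives
$$\{u,v\}(x)=\sum_{k=1}^3|\partial_kF(z)|^2\,\det dh(p_k).$$
Now $\det dh$ is positive on $D$ and zero elsewhere. So (2) gives $\{u,v\}(x)>0$.

Thus $du$ and $dv$ are independent at $x$, and the Hamiltonian vectors of $u$ and $v$ span a symplectic plane. Its $\Omega$-orthogonal complement is $\ker du\cap\ker dv=T_xX$, which is therefore symplectic. Hence $(X,\omega)$ is a closed symplectic 4-manifold.

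### Step 2. The pieces of $X$

For each of the seven subscripts $I\in\{12,23,31,1,2,3,0\}$, put $X_I=X\cap N_I$.

**Lemma.** *Each $X_I$ is connected, and the inclusion $X_I\subset N_I$ induces an isomorphism on $\pi_1$. The Euler characteristics are $e(X_{i,i+1})=4$ and $e(X_i)=e(X_0)=3$.*

*Proof.* By cyclic symmetry we may assume that $N_I=U\times D\subset N_{12}$, where $U$ is $V$, $T\times D$ or $D\times D$. Put
$$\widetilde U=\{(p_1,p_2,z_3)\in U\times\mathbb P^1:\ (h(p_1),h(p_2),z_3)\in Z\}.$$
The map $(h,h):U\to\mathbb P^1\times\mathbb P^1$ takes each of the values $(0,\infty)$ and $(\infty,0)$ exactly once. It does so in $D\times D$, where it is a local diffeomorphism. By (Z1), $\widetilde U$ is the blow-up of $U$ at these two points.

Using $h$ to identify the last factor $D$ of $N_I$ with $\mathbb P^1\setminus\{-1\}$, we get
$$X_I=\widetilde U\setminus G,\qquad G=\{z_3=-1\}\subset\widetilde U.$$
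The closed set $G$ is the proper transform of
$$C=\{h(p_2)=-1/h(p_1)\}\subset U.$$

At every point of $C$, at least one of $p_1,p_2$ lies in $D$. The part of $C$ where $p_2\in D$ is the graph of a smooth function of $p_1$, defined away from the single point $h^{-1}(1)$. The same holds with $p_1$ and $p_2$ exchanged. The two parts overlap in a copy of the annulus $\mathbb P^1\setminus\{\pm1\}$.

So $C$ is a smooth connected surface. It passes through both blown-up points. Hence $G\cong C$, and $G$ meets each exceptional sphere transversally in one point. The three cases are as follows.

| $U$ | $G$ | $e(X_I)=e(U)+2-e(G)$ |
|---|---|---|
| $V$ | closed surface of genus two | $0+2+2=4$ |
| $T\times D$ | once-punctured torus | $0+2+1=3$ |
| $D\times D$ | annulus | $1+2-0=3$ |

Since $G$ has codimension two, $\widetilde U\setminus G$ is connected and $\pi_1(\widetilde U\setminus G)\to\pi_1(\widetilde U)$ is onto. Since $G$ is connected, the kernel is normally generated by one meridian. That meridian bounds a disc in an exceptional sphere, so the kernel is trivial.

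Blowing up does not change $\pi_1$. Hence the projection $X_I\to U$ induces an isomorphism on $\pi_1$, and so does the inclusion $X_I\subset U\times D$. $\square$

The open sets $X_{12},X_{23},X_{31}$ cover $X$. Their pairwise intersections are $X_1,X_2,X_3$, and their triple intersection is $X_0$. Therefore $X$ is connected and
$$e(X)=3\cdot4-3\cdot3+3=6.$$

### Step 3. $X$ is simply connected

Fix one base point in $X_0$. It lies in every $X_I$. Let $a_i,b_i$ be the standard basis of $\pi_1(X_i)=\pi_1(N_i)=\pi_1(T)$.

The isomorphisms in the lemma are induced by inclusion, so they are compatible with one another. By (1), the group $\pi_1(X_{i,i+1})$ is generated by $a_i,b_i,a_{i+1},b_{i+1}$, and these satisfy
$$a_{i+1}\text{ commutes with }a_i\text{ and }b_i,\tag{3}$$
$$b_{i+1}\,a_i\,b_{i+1}^{-1}=b_i,\tag{4}$$
$$b_{i+1}\,b_i\,b_{i+1}^{-1}=a_i^{-1}b_i.\tag{5}$$
The pairwise intersections of our cover are connected. By van Kampen's theorem, the six elements $a_i,b_i$ generate $\pi_1(X)$.

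By (3), $a_1$ commutes with $a_2$ and with $b_3$. So it commutes with $b_3a_2b_3^{-1}=b_2$. Then (4) gives $b_1=a_1$, and (5) gives $b_1=1$. By cyclic symmetry all six generators are trivial.

### Step 4. $X$ is homeomorphic to $Z$

Let $g=H|_X:X\to Z$. Over the set where no $z_k$ equals $-1$, the map $H$ is a diffeomorphism from $N_0$. It pulls the complex structure back to one compatible with $\Omega$. So $g$ is an orientation-preserving diffeomorphism over a nonempty open subset of $Z$, and hence has degree one.

It follows that $g^*:H^2(Z;\mathbb Z)\to H^2(X;\mathbb Z)$ preserves the intersection forms. Both lattices are unimodular of rank 4, since $\pi_1(X)=1$ and $e(X)=6$. Therefore $g^*$ is an isomorphism of lattices, and so is its dual
$$g_*:H_2(X;\mathbb Z)\to H_2(Z;\mathbb Z).$$
By (F), $X$ is homeomorphic to $Z\cong\mathbb{CP}^2\#3\overline{\mathbb{CP}}{}^2$.

### Step 5. $K=[\omega]$, and $X$ is minimal

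For $\{i,j,k\}=\{1,2,3\}$, consider
$$E_{ij}=H^{-1}(L_{ij})=\{p_i=h^{-1}(0),\ p_j=h^{-1}(\infty),\ p_k\in T\}\subset X_k.$$
This is a symplectic torus of area 1, and $g$ maps it onto $L_{ij}$ with degree one. By (Z2) and Step 4, the six tori $E_{ij}$ have square $-1$ and span $H_2(X)$. The adjunction formula gives
$$K\cdot E_{ij}=-E_{ij}^2=1=[\omega]\cdot E_{ij}.$$
Hence $K=[\omega]$.

By adjunction again, a symplectic sphere $S$ of square $-1$ would have area $[\omega]\cdot S=K\cdot S=-1$. This is impossible, so $X$ is minimal.

### Step 6. $X$ is not diffeomorphic to $Z$

Let $\gamma$ be any metric on $X$, and let $\omega_\gamma$ be a nonzero self-dual harmonic 2-form. Since $b^+(X)=1$, two classes of positive square cannot be orthogonal. So we may choose the sign of $\omega_\gamma$ so that $[\omega]\cdot[\omega_\gamma]>0$. By Step 5, $K\cdot[\omega_\gamma]>0$. By (T), $\gamma$ does not have positive scalar curvature.

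On the other hand, $\mathbb{CP}^2\#3\overline{\mathbb{CP}}{}^2$ does carry a metric of positive scalar curvature. Each summand has the Fubini–Study metric, and the existence of such a metric is preserved by connected sums [GL]. So the two manifolds are not diffeomorphic. This proves the theorem. $\blacksquare$
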